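# A short proof of well-posedness for BSDEs with double mean reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved existence and uniqueness for Lipschitz BSDEs under two nonlinear constraints $\mathsf E L(t,Y_t)\le 0\le \mathsf E R(t,Y_t)$. His proof rests on a separate theory of the Skorokhod problem with two nonlinear boundaries, followed by a small-time contraction and pasting. We give a short, self-contained proof consisting of two elementary lemmas and one contraction on the whole time interval. It uses no theorem on Skorokhod maps or on the solvability of nonlinear BSDEs. It also weakens the hypothesis $\inf(R-L)>0$ to $L<R$.

## 1. The theorem

Fix $T>0$. Let $B$ be a Brownian motion on a filtered probability space satisfying the usual conditions. We assume the martingale representation property: every square-integrable martingale has the form $M_0+\int_0^\cdot Z\,dB$. This holds for the augmented filtration of $B$. It is used in [9, proof of Proposition 4.2], and the theorem is false without it (Remark 4).

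Let $\mathcal S^2$ be the space of continuous adapted processes with $\mathsf E\sup_t|Y_t|^2<\infty$. Let $\mathcal H^2$ be the Hilbert space of predictable processes with $\mathsf E\int_0^T|Z_t|^2dt<\infty$. A progressive process agrees $dt\otimes d\mathsf P$-a.e. with a predictable one, and we identify the two. Let $\mathcal I$ be the set of deterministic, continuous, nondecreasing functions on $[0,T]$ that vanish at $0$.

The loss functions $L,R:\Omega\times[0,T]\times\mathbb R\to\mathbb R$ are $\mathcal F_T\otimes\mathcal B([0,T])\otimes\mathcal B(\mathbb R)$-measurable. There are constants $0<c\le C$ such that, for $H\in\{L,R\}$:

- **(A1)** $t\mapsto H(\omega,t,x)$ is continuous;
- **(A2)** $\mathsf E\sup_t|H(t,0)|<\infty$;
- **(A3)** $c(x-x')\le H(t,x)-H(t,x')\le C(x-x')$ whenever $x\ge x'$;
- **(A4)** $L(\omega,t,x)<R(\omega,t,x)$ for all $(\omega,t,x)$.

The driver $f(\omega,t,y,z)$ is progressively measurable for each $(y,z)\in\mathbb R^2$, and for some $\lambda>0$:

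- **(F)** $f(\cdot,0,0)\in\mathcal H^2$ and $|f(t,y,z)-f(t,y',z')|\le\lambda(|y-y'|+|z-z'|)$.

For an integrable random variable $\eta$, write
$$\ell_t(\eta)=\mathsf E L(t,\eta),\qquad r_t(\eta)=\mathsf E R(t,\eta).$$

A *solution* is a triple $(Y,Z,K)$ with $Y\in\mathcal S^2$, $Z\in\mathcal H^2$ and $K=K^R-K^L$ for some $K^R,K^L\in\mathcal I$, such that for all $t\in[0,T]$
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t,\tag{1}$$
$$\ell_t(Y_t)\le0\le r_t(Y_t),\qquad \int_0^Tr_s(Y_s)\,dK^R_s=\int_0^T\ell_s(Y_s)\,dK^L_s=0.\tag{2}$$

> **Theorem.** Assume (A1)–(A4) and (F). Let $\xi\in L^2(\mathcal F_T)$ satisfy $\ell_T(\xi)\le0\le r_T(\xi)$. Then (1)–(2) has exactly one solution $(Y,Z,K)$.

With the stronger hypothesis $\inf_{\omega,t,x}(R-L)>0$ in place of (A4), this is the main result of Li [9, Theorem 4.3].

## 2. Earlier proofs and what is new

Briand, Elie and Hu [1] introduced BSDEs with one mean reflection. Falkowski and Słomiński [5] treated two constraints on a single loss function. Li [9] proved the theorem for two different loss functions.

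Li's proof imports the existence and Lipschitz continuity of a nonlinear two-sided Skorokhod map from the companion paper [8]. That paper adapts the explicit formulas of Kruk, Lehoczky, Ramanan and Shreve [7] and of Burdzy, Kang and Ramanan [3]. The later extensions by Li and Shi [10, 11, 12] also rest on this theory. In particular, the proof for Lipschitz drivers in [10] has the same structure as that in [9]. I know of no earlier proof of the theorem that avoids a separately established theorem on two-sided Skorokhod maps.

The contribution of this note is such a proof. It simplifies each of the three steps.

| Step | In [8, 9] | Here |
|---|---|---|
| Constructing $K$ | Centre the process and reverse time. Verify a sup–inf formula by introducing alternating hitting times, proving that they do not accumulate, and evaluating the formula between them. | Take one running maximum or minimum on each cell of a partition fixed in advance (Lemma 1). |
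| Uniqueness and stability of $K$ | Prove uniqueness separately. Derive stability from the formula and carry it through the time reversal. | One first-crossing argument gives both (Lemma 2). |
| General driver | Contract in $(Y,Z)\in\mathcal S^2\times\mathcal H^2$ for small $T$, then paste local solutions by backward induction. | Contract once, in the driver, on all of $[0,T]$. |

Two observations make this possible. First, on a short interval a constant separates the two barriers, so only one of them has to act. Second, the stability bound for $K_T-K_t$ involves only times after $t$, so it is compatible with an exponentially weighted norm.

The individual devices have precedents. The running maximum is Skorokhod's one-sided formula, applied to mean constraints in [1]. First-crossing arguments give uniqueness in [1, 3, 9]. Local monotonicity and sup-norm stability are familiar properties of the play operator of hysteresis theory; see [6] and [2]. The weighted norm is the standard one from [4].

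Section 3 is the entire proof. Its only outside inputs are martingale representation, basic Itô calculus and Banach's fixed point theorem.

## 3. Proof of the theorem

Put $\kappa=C/c$. We use two immediate consequences of (A1)–(A3), valid for $h\in\{\ell,r\}$. First, by (A3), for real numbers $x\ge x'$,
$$h_t(\eta+x)-h_t(\eta'+x')\ \ge\ c(x-x')-C\,\mathsf E|\eta-\eta'|.\tag{3}$$
Second, for $X\in\mathcal S^2$ the function $(t,x)\mapsto h_t(X_t+x)$ is continuous. This follows by dominated convergence, since $H(t,X_t+x)$ is continuous in $(t,x)$ and bounded in absolute value by $\sup_s|H(s,0)|+C\sup_s|X_s|+C|x|$.

A *compensator* of $X\in\mathcal S^2$ is a function $k_t=K_T-K_t$, with $K=K^R-K^L$ and $K^R,K^L\in\mathcal I$, such that $Y=X+k$ satisfies (2). Thus
$$k_T=0,\qquad dk=dK^L-dK^R.$$
Given the inequalities in (2), the integral conditions say exactly that $dK^R$ has no mass on $\{t:r_t(Y_t)>0\}$ and that $dK^L$ has no mass on $\{t:\ell_t(Y_t)<0\}$.

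**Lemma 1.** *Every $X\in\mathcal S^2$ with $\ell_T(X_T)\le0\le r_T(X_T)$ has a compensator.*

*Proof.* By (3), the continuous function $x\mapsto r_t(X_t+x)$ increases at rate at least $c$, so it has a unique zero $a_t$. The function $a$ is continuous, because
$$c|a_s-a_t|\le|r_s(X_s+a_t)|\to0\qquad\text{as }s\to t.$$
Likewise, the zero $b_t$ of $x\mapsto\ell_t(X_t+x)$ is continuous in $t$. By (A4), $\ell_t(X_t+a_t)<0$, so $a_t<b_t$. By hypothesis, $a_T\le0\le b_T$. For $Y=X+k$, condition (2) now reads
$$a\le k\le b,\qquad dK^R(\{k>a\})=0,\qquad dK^L(\{k<b\})=0.\tag{4}$$

Cut $[0,T]$ into finitely many closed intervals, on each of which the oscillation of $a$ is less than $\min_{[0,T]}(b-a)$. On each such cell $J$,
$$\max_J a<\min_J b.$$
Set $k_T=0$ and treat the cells from right to left. Suppose that $J=[u,v]$ and that $k_v\in[a_v,b_v]$ is already defined. For $t\in J$ put
$$
\begin{aligned}
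k_t&=k_v\vee\max_{[t,v]}a, & dK^R&=-dk, & dK^L&=0, &&\text{if }k_v\le\min_Jb;\\
k_t&=k_v\wedge\min_{[t,v]}b, & dK^R&=0, & dK^L&=dk, &&\text{otherwise.}
\end{aligned}
$$

In the first case, $k$ is continuous and nonincreasing on $J$, takes the prescribed value at $v$, and satisfies $a\le k\le\min_Jb$. It is also constant near any $t$ with $k_t>a_t$. Indeed, take a neighbourhood $[p,q]$ of $t$ in $J$ on which $a<k_t$. Then $k_t\le k_p=k_q\vee\max_{[p,q]}a$ forces $k_p=k_q$. So (4) holds on $J$.

In the second case $k_v>\max_Ja$, and the argument is symmetric. In both cases $k_u\in[a_u,b_u]$, so the construction continues to the next cell. The resulting measures are finite, nonnegative and atomless, and hence define $K^R,K^L\in\mathcal I$. ∎

**Lemma 2.** *If $k,k'$ are compensators of $X,X'\in\mathcal S^2$, then for every $t\in[0,T]$*
$$|k_t-k'_t|\le\kappa\sup_{s\in[t,T]}\mathsf E|X_s-X'_s|.$$
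*In particular, each $X$ has at most one compensator.*

*Proof.* Fix $t$ and call the right-hand side $\varepsilon$. By symmetry, it suffices to rule out $k_t-k'_t>\varepsilon$. Suppose that this holds. Since $k_T=k'_T=0$, there is a first $\tau\in(t,T]$ with $k_\tau-k'_\tau=\varepsilon$.

Write $Y=X+k$ and $Y'=X'+k'$. For $s\in[t,\tau)$ we have $c(k_s-k'_s)>C\,\mathsf E|X_s-X'_s|$, so (3) gives
$$r_s(Y_s)>r_s(Y'_s)\ge0,\qquad \ell_s(Y'_s)<\ell_s(Y_s)\le0.$$
Hence $K^R$ and $(K')^L$ are constant on $[t,\tau]$. On this interval $k$ is therefore nondecreasing and $k'$ is nonincreasing. Thus $k_t-k'_t\le k_\tau-k'_\tau=\varepsilon$, a contradiction. ∎

**The fixed point.** Let $g\in\mathcal H^2$. Martingale representation, applied to $\mathsf E[\xi+\int_0^Tg_s\,ds\mid\mathcal F_t]$, gives a unique pair $(X,Z)\in\mathcal S^2\times\mathcal H^2$ with
$$X_t=\xi+\int_t^Tg_s\,ds-\int_t^TZ_s\,dB_s.\tag{5}$$
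By the lemmas, $X$ has a unique compensator $k$. Put
$$Y=X+k,\qquad K=k_0-k,\qquad \Phi(g)=f(\cdot,Y,Z).$$
By (F), $\Phi$ maps $\mathcal H^2$ into itself.

If $\Phi(g)=g$, then $(Y,Z,K)$ is a solution. Conversely, every solution arises in this way from the fixed point $g=f(\cdot,Y,Z)$: the process $X=Y-(K_T-K)$ satisfies (5), and $K_T-K$ is its compensator. It therefore suffices to show that $\Phi$ is a contraction for one of the equivalent norms
$$\|g\|_\beta^2=\mathsf E\int_0^Te^{\beta t}|g_t|^2dt,\qquad\beta>0.$$

Take $g,g'\in\mathcal H^2$, denote differences by $\delta$, and put $D=\beta^{-1/2}\|\delta g\|_\beta$. Apply Itô's formula to $e^{\beta s}|\delta X_s|^2$ on $[t,T]$. The stochastic integral has mean zero because $\delta X\in\mathcal S^2$ and $\delta Z\in\mathcal H^2$. Since $\delta X_T=0$ and $2xy-\beta x^2\le y^2/\beta$,
$$e^{\beta t}\mathsf E|\delta X_t|^2+\mathsf E\int_t^Te^{\beta s}|\delta Z_s|^2ds
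=\mathsf E\int_t^Te^{\beta s}\big(2\,\delta X_s\,\delta g_s-\beta|\delta X_s|^2\big)ds\le D^2.$$
Hence $\|\delta Z\|_\beta\le D$ and $\|\delta X_t\|_{L^2}\le De^{-\beta t/2}$ for all $t$.

The last bound decreases in $t$, so Lemma 2 gives $|\delta k_t|\le\kappa De^{-\beta t/2}$. Thus $\|\delta Y_t\|_{L^2}\le(1+\kappa)De^{-\beta t/2}$, and so $\|\delta Y\|_\beta\le(1+\kappa)\sqrt T\,D$. By (F),
$$\|\Phi(g)-\Phi(g')\|_\beta\le\lambda\big(\|\delta Y\|_\beta+\|\delta Z\|_\beta\big)\le\frac{\lambda\big(1+(1+\kappa)\sqrt T\big)}{\sqrt\beta}\,\|g-g'\|_\beta.\tag{6}$$
For large $\beta$ the factor is less than $1$. Banach's fixed point theorem completes the proof. ∎

## 4. Remarks on the hypotheses

None of these remarks is needed for the proof.

**Remark 1 (uniqueness needs no separation).** Hypothesis (A4) is used only in Lemma 1. Given two solutions, put $g=f(\cdot,Y,Z)$ and $g'=f(\cdot,Y',Z')$. Their compensators already exist, so the derivation of (6) applies and gives $\|g-g'\|_\beta\le\frac12\|g-g'\|_\beta$ for large $\beta$. Thus $g=g'$, and the solutions coincide by (5) and Lemma 2.

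**Remark 2 (existence can fail if $L=R$ at a single time).** Take $T=1/\pi$, $\xi=0$ and $f=0$. Let $m_t=t\sin(1/t)$, with $m_0=0$, and set
$$L(t,x)=x-m_t-t^2,\qquad R(t,x)=x-m_t+t^2.$$
All the hypotheses hold, except that $L=R$ at $t=0$. For any solution, $k_t=K_T-K_t=\mathsf EY_t$ would satisfy $|k_t-m_t|\le t^2$. At the times $t_n=1/((n+\frac12)\pi)$, $n\ge1$, this gives
$$(-1)^nk_{t_n}\ge t_n-t_n^2\ge t_n/2.$$
Since $\sum_n t_n=\infty$, the function $K$ would have infinite variation. So (A4) cannot be relaxed to $L\le R$.

**Remark 3 (law-dependent drivers).** The driver enters the proof only through the inclusion $\Phi(\mathcal H^2)\subset\mathcal H^2$ and the first inequality in (6). Suppose that $f$ also depends on the law of $(Y_t,Z_t)$ and is $\lambda$-Lipschitz in this argument for the Wasserstein distance $W_2$. Impose the integrability condition in (F) at the Dirac mass at the origin.

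The $W_2$-distance between the laws of $(Y_t,Z_t)$ and $(Y'_t,Z'_t)$ is at most $\|\delta Y_t\|_{L^2}+\|\delta Z_t\|_{L^2}$. The proof therefore applies with $2\lambda$ in place of $\lambda$. This includes the case $p=2$ of the Lipschitz theorem of Li and Shi [10].

**Remark 4 (the representation property is necessary).** Take $f=0$, $L(t,x)=x-1$, $R(t,x)=x+1$ and any centred $\xi\in L^2(\mathcal F_T)$. A solution gives $\xi=Y_0-K_T+\int_0^TZ_s\,dB_s$. So the conclusion of the theorem, even under the hypotheses of [9], implies the martingale representation property. Stating that property explicitly loses no generality.

## References

1. P. Briand, R. Elie and Y. Hu, *BSDEs with mean reflection*, Ann. Appl. Probab. 28 (2018), 482–510.
2. M. Brokate and C. Christof, *Directional differentiability for solution operators of sweeping processes with convex polyhedral admissible sets*, arXiv:2503.17740 (2025).
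3. K. Burdzy, W. Kang and K. Ramanan, *The Skorokhod problem in a time-dependent interval*, Stochastic Process. Appl. 119 (2009), 428–452.
4. N. El Karoui, S. Peng and M. C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance 7 (1997), 1–71.
5. A. Falkowski and L. Słomiński, *Backward stochastic differential equations with mean reflection and two constraints*, Bull. Sci. Math. 176 (2022), 103117.
6. M. A. Krasnosel'skiĭ and A. V. Pokrovskiĭ, *Systems with Hysteresis*, Springer, 1989.
7. Ł. Kruk, J. Lehoczky, K. Ramanan and S. Shreve, *An explicit formula for the Skorokhod map on $[0,a]$*, Ann. Probab. 35 (2007), 1740–1768.
8. H. Li, *The Skorokhod problem with two nonlinear constraints*, arXiv:2306.16711 (2023).
9. H. Li, *Backward stochastic differential equations with double mean reflections*, arXiv:2307.05947 (2023).
10. H. Li and J. Shi, *Mean field backward stochastic differential equations with double mean reflections*, arXiv:2501.10939 (2025).
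11. H. Li and J. Shi, *Mean-field BSDEs with non-Lipschitz coefficients and double mean reflections*, arXiv:2510.11228 (2025).
12. H. Li and J. Shi, *Mean-field backward stochastic differential equations with nonlinear resistance and double mean reflections*, arXiv:2605.15781 (2026).
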